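# Geodesics around a dislocation to all orders in the Burgers vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geodesics of the far-field metric of an edge dislocation are known to first order in the Burgers vector $b$. Here they are obtained to all orders. The perturbation series converges, with an explicit error bound, along the whole of every geodesic that stays farther than $1.07\,b$ from the defect. Its Mittag-Leffler sum gives every complete geodesic, however close it passes. All complete geodesics are deflected, and the angle, which vanishes at first order, is computed through third order. Rays aimed almost at the core along the attractive half-axis come back according to a log-periodic law with ratio $e^{-\pi/\sqrt7}$. Two distinct points are joined by infinitely many geodesics exactly when both lie on that half-axis.

---

In the geometric theory of defects [1], rays in a solid follow the geodesics of a metric fixed by the defects. Moraes [2] solved the Hamilton–Jacobi equation for the far-field metric of an edge dislocation to first order in the Burgers vector. Exact geodesics were then found for disclinations, screw dislocations and dispirations [3]. Katanaev and Volovich [4] found them for any set of parallel wedge defects, including the dipole that models an edge dislocation, by mapping the locally flat metric to the Euclidean plane. Their method does not apply to the metric of [2], which agrees with the flat one only to first order and is curved; they remark that this case calls for numerical analysis. The curved metric is of interest beyond first order, because its geodesics are exactly the classical paths of an electron in the deformation potential of the dislocation, whose quantum bound states have been much studied (see [5] and references there). This work determines these geodesics to all orders and describes their global behavior. To our knowledge neither has been done before.

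We consider the metric of [2] in a plane perpendicular to the defect,
$$ds^2=\left(1-\frac b\pi\,\frac{y}{x^2+y^2}\right)(dx^2+dy^2),\qquad b>0. \tag{1}$$
With $z=-y+ix=re^{i\theta}$ and $a=b/2\pi$ it reads
$$ds^2=n\,|dz|^2,\qquad n=1+\frac{2a\cos\theta}{r}. \tag{2}$$
It is positive outside the disc $|z+a|\le a$. The half-line $\theta=0$ will be called the *axis*. By the Maupertuis principle the geodesics are the paths of
$$\ddot z=-\frac{a}{\bar z^{2}},\qquad |\dot z|^2=n, \tag{3}$$
where $ds=n\,dt$. An electron of energy $E>0$ in the deformation potential $-g\cos\theta/r$ follows the same paths, with $a=g/2E$. For slow electrons $a$ is then much larger than the atomic core, and first order is not enough.

One should not expect to solve (3) by separation of variables. Morales-Ruiz and Ramis [6] proved that if a potential $V$, homogeneous of degree $-1$, is integrable with meromorphic first integrals, then at any point $\mathbf c\neq0$ with $\nabla V(\mathbf c)=\mathbf c$ each eigenvalue of the Hessian equals $j(3-j)/2$ for some integer $j$. For $V=-a\cos\theta/r$ the point $z=a^{1/3}$ gives the eigenvalues $-2$ and $2$, and $2$ is not of this form. We therefore work directly with the equation of motion.

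We begin by classifying its solutions. From (3),
$$\frac{d^2r^2}{dt^2}=2n-\frac{2a\cos\theta}{r}=1+n\ge1 . \tag{4}$$
One consequence is that the length of an arc, which is Hamilton's characteristic function, equals the increment of $2r\dot r-t$. It needs no further integration once the path is known. Another is that $r^2$ is convex, so a solution can cease to exist only if $r\to0$.

To see when this happens, take $a$ as the unit of length and use McGehee's variables [7], $v=r^{1/2}\dot r$, $w=r^{3/2}\dot\theta$ and $dt=r^{3/2}d\sigma$. Then
$$\frac{dr}{d\sigma}=rv,\qquad \frac{dv}{d\sigma}=\frac{r+w^2}{2},\qquad \frac{d\theta}{d\sigma}=w,\qquad \frac{dw}{d\sigma}=-\frac{vw}{2}-\sin\theta . \tag{5}$$
The angle moves like a pendulum with friction $v/2$. Its energy satisfies
$$\mathcal E=\frac{w^2}{2}+1-\cos\theta,\qquad \frac{d\mathcal E}{d\sigma}=-\frac{vw^2}{2},\qquad v^2=r+2-2\mathcal E . \tag{6}$$

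Suppose a solution emerges from $r=0$; the other case follows by time reversal. Convexity gives $v>0$. Since $v$ and $w$ are bounded near $r=0$, the emergence takes place at $\sigma=-\infty$. The monotone function $v$ is constant on the limit set, which is invariant. On that set, therefore, $w=0$, $\sin\theta=0$ and $\cos\theta=v^2/2\ge0$. Hence $\mathcal E\to0$ as $\sigma\to-\infty$. Being non-negative and non-increasing, $\mathcal E$ vanishes identically, and the solution runs along the axis.

Every other solution exists for all times and has a single point of closest approach $r_0e^{i\alpha}$, which we place at $t=0$. By (4), $r^2\ge r_0^2+t^2/2$. The acceleration is thus integrable, and $\dot z$ has limits of modulus one as $t\to\pm\infty$. Let $n_0$ be the value of $n$ at closest approach. If $n_0=0$, the particle stops on the circle $|z+a|=a$ and retraces its path. If $n_0>0$, the velocity never vanishes and the path is a complete geodesic.

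*Thus no geodesic is closed or trapped. Apart from the axis and the one-parameter family that ends on the circle $n=0$, every geodesic comes from infinity and returns to infinity.*

Now we construct the complete geodesics, restoring $a$. Orient each so that $\theta$ increases at closest approach, and put
$$z=r_0e^{i\alpha}Z(\tau),\qquad \tau=\frac{\sqrt{n_0}\,t}{r_0},\qquad \varepsilon=\frac{ae^{i\alpha}}{r_0n_0}=\frac{ae^{i\alpha}}{r_0+2a\cos\alpha}. \tag{7}$$
Equation (3) becomes
$$Z''=-\frac{\varepsilon}{\bar Z^{2}},\qquad Z(0)=1,\qquad Z'(0)=i . \tag{8}$$
Inverting (7) gives $n_0=(1-2\,\mathrm{Re}\,\varepsilon)^{-1}$ and $r_0=a/(n_0|\varepsilon|)$. The complete geodesics therefore correspond one to one to the points $\varepsilon\ne0$ of the half-plane $\mathrm{Re}\,\varepsilon<1/2$.

Write $Z=(1+i\tau)(1+u)$ and $\tau=\tan\phi$, so that the whole geodesic is covered by $|\phi|\le\pi/2$. Two integrations of (8) give
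$$u=-\varepsilon L\big[(1+\bar u)^{-2}\big],\qquad L[f](\phi)=\int_0^\phi\frac{\sin(\phi-\psi)}{\cos\psi}\,e^{i(2\psi-\phi)}f(\psi)\,d\psi . \tag{9}$$
The kernel has modulus at most one, because $|\phi-\psi|\le\pi/2-|\psi|$. Expand $u=\sum_{k\ge1}u_k$, with $u_k$ homogeneous of degree $k$ in $\varepsilon$ and $\bar\varepsilon$. If $\{\cdot\}_k$ denotes the part of degree $k$, then
$$u_{k+1}=-\varepsilon L\big[\{(1+\bar u)^{-2}\}_k\big]. \tag{10}$$

To bound these terms we use the majorant
$$U(\xi)=1-(1-3\xi)^{1/3}=\sum_{k\ge1}m_k\xi^k,\qquad \frac{dU}{d\xi}=(1-U)^{-2}. \tag{11}$$
Its coefficients are positive and $\sum m_k3^{-k}=1$. Suppose that $|u_j|\le m_j|\varepsilon\phi|^j$ for $j\le k$. By (11), the argument of $L$ in (10) is then at most $(k+1)m_{k+1}|\varepsilon\psi|^k$ in modulus. Integration gives the same bound for $j=k+1$, so it holds for all $j$. Summing,
$$\sum_{k>N}|u_k(\phi)|\le\kappa^{N+1}\qquad\text{whenever}\qquad \kappa=\frac{3\pi|\varepsilon|}{2}=\frac{3b}{4r_0n_0}<1 . \tag{12}$$
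Taking $N=0$ shows that $|u|<1$, so the sum does solve (9).

*The series converges uniformly in $\phi$ along the entire geodesic, with the error bound (12), whenever $r_0>(3/4-\pi^{-1}\cos\alpha)\,b$. In particular it converges for every direction if $r_0>1.07\,b$.*

The estimate remains valid when $\varepsilon$ and $\bar\varepsilon$ are treated as independent variables of modulus less than $2/(3\pi)$. By (7), $u$ is then holomorphic in $b$ for $|b|<r_0/1.07$, so its expansion in plain powers of $b$ converges in that range too.

The terms are most easily computed from (8) in the variable $p=1-i\tau$, for which $\bar p=2-p$. Through second order,
$$Z=\bar p+\varepsilon\,(p-1-\ln p)+|\varepsilon|^2\left[\frac{p+1}{2}-\frac1p-\frac{4+p}{4}\ln p+\frac{\bar p^{\,2}}{4p}\ln\bar p\right]+\cdots . \tag{13}$$
This is checked by noting that the bracket and its derivative vanish at $\tau=0$, and that its second $\tau$-derivative is $2(\bar p-1-\ln\bar p)/p^3$. Every order is a finite combination of iterated integrals of $dp/p$ and $dp/(2-p)$, with coefficients polynomial in $p$, $1/p$ and $1/(2-p)$. Indeed, this class is closed under products, conjugation and integration.

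The real part of the first two terms of (13) gives
$$y=A+Bx+\frac{b}{2\pi}\left[\ln r+B\arctan\frac{x+By}{Bx-y}\right],$$
with $A$ constant and $B=\tan\alpha+O(b)$. This is the result of [2].

The series cannot converge for all geodesics. The asymptotic speed gives $|1+u(\pm\pi/2)|^2=1-2\,\mathrm{Re}\,\varepsilon$, and this identity cannot persist for real $\varepsilon>1/2$. The radius of convergence along the real line is therefore at most $1/2$, although every negative $\varepsilon$ represents a geodesic.

The series nevertheless determines all of them. Fix $\varepsilon$ with $\mathrm{Re}\,\varepsilon<1/2$. For complex $\lambda$ consider the system
$$u=-\lambda\varepsilon L\big[(1+u^*)^{-2}\big],\qquad u^*=-\lambda\bar\varepsilon\,\bar L\big[(1+u)^{-2}\big],$$
where $\bar L$ has the conjugate kernel. The unknowns are two continuous functions on $[-\pi/2,\pi/2]$ that omit the value $-1$. Solutions are unique by Gronwall's inequality.

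For $0\le\lambda\le1$ the point $\lambda\varepsilon$ stays in the half-plane. The corresponding geodesic avoids the origin and has non-zero asymptotic velocities, so it supplies a solution with $u^*=\bar u$. The linearization at this solution is the identity plus a Volterra operator with bounded kernel, and hence is invertible. By the implicit function theorem, $u(\lambda)$ is holomorphic in a neighborhood of $[0,1]$, with values in the continuous functions. Its Taylor coefficients at $\lambda=0$ are the $u_k$.

We now use Mittag-Leffler's theorem [8] that $\sum_{k\ge0}\xi^k/\Gamma(1+\delta k)\to(1-\xi)^{-1}$ as $\delta\to0^+$, uniformly on compact subsets of $\mathbb C\setminus[1,\infty)$. On a contour closely surrounding $[0,1]$ it gives
$$\sum_{k\ge1}\frac{u_k}{\Gamma(1+\delta k)}=\frac1{2\pi i}\oint\sum_{k\ge0}\frac{\lambda^{-k}}{\Gamma(1+\delta k)}\,\frac{u(\lambda)\,d\lambda}{\lambda}\;\longrightarrow\;\frac1{2\pi i}\oint\frac{u(\lambda)\,d\lambda}{\lambda-1}=u\big|_{\lambda=1}. \tag{14}$$

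*Every complete geodesic of (1), with no restriction on $b/r_0$, is thus given by the limit (14) of the perturbative terms (10), uniformly in $\phi$.*

Next we find the deflection. Let $\Delta\theta$ be the total change of $\theta$ along the geodesic, and put $\Theta=\pi-\Delta\theta$. A small positive $\Theta$ means bending away from the defect. The asymptotic velocities are related by
$$e^{-i\Theta}=\frac{Z'(+\infty)}{Z'(-\infty)}=\frac{1+u(\pi/2)}{1+u(-\pi/2)} . \tag{15}$$
Hence $\Theta=\sum\Theta_{jk}\varepsilon^j\bar\varepsilon^{\,k}$ converges for $\kappa<1$. Each $u_k$ contains a factor $\varepsilon$, so $\Theta_{0k}=0$. Since $\Theta$ is real, $\Theta_{kj}=\overline{\Theta_{jk}}$. In particular there is no deflection at first order.

By (8) and (15), the part of $\Theta$ linear in $\varepsilon$ is $-\varepsilon\int_{-\infty}^{\infty}\bar Z^{-2}d\tau$, where $\bar Z$ is evaluated at $\varepsilon=0$ with $\bar\varepsilon$ kept. In that case $\bar Z=p+\bar\varepsilon\,[1-p-\ln(2-p)]$ exactly. We expand in $\bar\varepsilon$ and close the contour in the lower half of the $\tau$-plane, where the only singularity is the pole $p=0$. This gives
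$$\Theta_{1k}=\Theta_{k1}=\frac{2\pi(-1)^{k+1}}{k!}\,\frac{d^{k+1}}{dp^{k+1}}\big[1-p-\ln(2-p)\big]^k\Big|_{p=0}. \tag{16}$$
The bracket equals $1-\ln2-p/2+p^2/8+p^3/24+\cdots$, so $\Theta_{11}=\pi/2$ and $\Theta_{12}=\pi(1+2\ln2)/4$. Using (7),
$$\Theta=\frac{b^2}{8\pi r_0^2}\left[1-(3-2\ln2)\,\frac{b\cos\alpha}{2\pi r_0}+O\!\left(\frac{b^2}{r_0^2}\right)\right]. \tag{17}$$
Distant rays are repelled on whichever side they pass.

An exact statement follows from the Gauss–Bonnet theorem, used as Gibbons and Werner [9] use it for gravitational lenses. Since $n$ is harmonic, the Gaussian curvature is
$$K=-\frac{\nabla^2\ln n}{2n}=\frac{2a^2}{r^4n^3}>0 .$$
On the universal cover of the punctured plane, the two halves of a complete geodesic are graphs $\theta_\pm(r)$, $r\ge r_0$. If they meet at arbitrarily large $r$, then $\Delta\theta=0$. Otherwise let $\Omega$ be the region between them beyond their last meeting point. Its interior angle $\gamma$ at that point is at most $\pi$, since both sides run outwards. Each lift of the set $n\le0$ is connected, reaches $r\to0$ and does not meet the geodesic, so it lies outside $\Omega$.

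Cut $\Omega$ off at $r=R$. As $R\to\infty$, the two new corners become right angles, and the total geodesic curvature of the circular arc tends to $|\Delta\theta|$. The Gauss–Bonnet theorem yields
$$|\Delta\theta|=\gamma-\iint_\Omega K\,dA<\pi . \tag{18}$$

*Therefore $0<\Theta<2\pi$ for every complete geodesic: none leaves in the direction in which it arrived.* For a flat dipole the same argument gives $\Theta=0$ for distant rays, so (17) cannot be obtained from the solution of [4].

We turn finally to the paths that nearly hit the core, and again set $a=1$. The mechanism we use, spiralling near a collision orbit, is familiar from the anisotropic Kepler problem [10] and from triple collision [11]. For $r_0<2$, equation (6) gives $\mathcal E\le1+r_0/2<2$, so $|\theta|<\pi$ along the whole path. The state at closest approach can be labelled by $r_0$ and an angle $\beta$:
$$v=0,\qquad \big(2\sin(\theta/2),\,w\big)=\sqrt{2+r_0}\;(\cos\beta,\sin\beta). \tag{19}$$
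Reflection in the axis sends $\beta$ to $\beta+\pi$. The incoming half of the path $(r_0,\beta)$, reversed in time, is the outgoing half of $(r_0,-\beta)$.

On an outgoing half, $Y=(\theta,w)$ never vanishes and obeys
$$r\frac{dY}{dr}=f(r,Y)=\left(\frac wv,\;-\frac w2-\frac{\sin\theta}{v}\right),\qquad v=\sqrt{r+2-2\mathcal E}. \tag{20}$$
The linearization of $f(0,Y)$ at $Y=0$ has trace $-1/2$ and determinant $1/2$. Its eigenvalues are $-\mu$ and $-\bar\mu$, where
$$\mu=\frac{1+i\sqrt7}{4}.$$
By Poincaré's theorem [12], an analytic planar vector field is analytically linearizable at a zero whose eigenvalues are non-real with non-zero real part. There is thus a complex coordinate $h(Y)$ near $Y=0$ with $Dh\cdot f(0,Y)=-\mu h$. Since $f$ is odd in $Y$, we may replace $h$ by its odd part.

Fix $R>0$. Because $f(r,Y)-f(0,Y)=O(r|Y|)$, solutions of (20) in the domain of $h$ satisfy
$$\frac{d}{dr}\ln\big(r^\mu h(Y)\big)=O(1),\qquad r\le R . \tag{21}$$

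To connect this with (19), put $r=r_0\rho$. The system (5) for $(\rho,v,Y)$ and the data (19) depend smoothly on $r_0$, down to and including $r_0=0$. At $r_0=0$ the pair $(v,Y)$ obeys an autonomous system on the compact surface $v^2+2\mathcal E=2$, with $v$ strictly increasing. The limit-set argument used after (6) gives $Y\to0$, $v\to\sqrt2$ and $\rho\to\infty$. For large $\rho$ the product $\rho^\mu h(Y)$ is then a constant $C(\beta)$. This function is continuous, never vanishes, and satisfies $C(\beta+\pi)=-C(\beta)$.

Since $\mathcal E$ decreases and $\beta$ ranges over a compact set, there is a $\rho_1$ such that $Y$ stays in the domain of $h$ for $\rho\ge\rho_1$, for all $\beta$ and all small $r_0$. Smooth dependence on $r_0$ up to $\rho=\rho_1$, followed by (21), gives
$$r^\mu h(Y)=G(r_0,\beta)\,e^{O(r)},\qquad G(r_0,\beta)=C(\beta)\,r_0^{\mu},\qquad \rho_1r_0\le r\le R . \tag{22}$$
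In particular $|Y|=O\big((r_0/r)^{1/4}\big)$.

The factor $e^{O(r)}$ is accounted for by the linearization of (20) at $Y=0$. Its solutions obey (21) with $h$ replaced by the linear part $h_1$. Each is therefore labelled by $c=\lim_{r\to0}r^\mu h_1(Y)$, and we write it as $Y=T_rc$. The map $T_r:\mathbb C\to\mathbb R^2$ is real-linear and invertible, and $|T_rc|\asymp r^{-1/4}|c|$ for $r\le R$, where $\asymp$ means that the ratio stays between positive constants.

For the true solution, the nonlinear terms of (20) are cubic, so
$$r\frac{d}{dr}\ln\big(T_r^{-1}Y\big)=O(|Y|^2)=O\big((r_0/r)^{1/2}\big).$$
At $r=r_0^{1/3}$, equation (22) gives $T_r^{-1}Y=G\,(1+O(r_0^{1/3}))$. Integrating from there to $R$ we obtain, uniformly in $\beta$,
$$Y(R)=T_R\Big[G(r_0,\beta)\big(1+O(r_0^{1/3})\big)\Big]. \tag{23}$$

The map $G$ is a homeomorphism from $(0,\infty)\times S^1$ onto $\mathbb C\setminus\{0\}$. To see this, suppose $G(r_0,\beta)=G(\tilde r_0,\tilde\beta)$. For large $r$, the two limiting solutions then have the same $(v,Y)$ at $\rho=r/r_0$ and at $\rho=r/\tilde r_0$ respectively. They are thus one orbit of the autonomous system, and strict monotonicity of $v$ forces $\beta=\tilde\beta$ and $r_0=\tilde r_0$. So $G$ is injective and, by invariance of domain, open. It is also proper, because $|G|\asymp r_0^{1/4}$, and hence onto.

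We may therefore define a continuous function $M$ on $\mathbb C\setminus\{0\}$, relating the outgoing half of a path to the incoming half, by
$$G(r_0,\beta)=c\,M(c),\qquad c=G(r_0,-\beta),\qquad M(c)=\frac{C(\beta)}{C(-\beta)}. \tag{24}$$
Let $q=e^{-\pi/\sqrt7}$. Then $q^{4\mu}=-q$, so $G(q^4r_0,\beta+\pi)=q\,G(r_0,\beta)$. Together with $C(\beta+\pi)=-C(\beta)$, this gives
$$M(qc)=M(-c)=M(c).$$

Moreover, $M$ winds around zero. As $c$ moves radially to $qc$, the angle $\beta$ changes by $j\pi$ with $j$ odd. An increase of $\beta$ by $\pi$ changes $\arg C$ by $l\pi$, with $l$ a fixed odd integer. So $\arg M$ changes by $2\pi jl\ne0$.

Now place a source on the axis at $r=R_1$, and let it emit towards the defect at a small angle $\chi\neq0$ with the axis. By continuous dependence on initial data, $r_0\to0$ as $\chi\to0$. The reversed initial state is $Y=(0,\sqrt{R_1+2}\,\sin\chi)$. Equation (23) then gives
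$$G(r_0,-\beta)=\chi\,c_*\,(1+o(1)),\qquad c_*=T_{R_1}^{-1}\big(0,\sqrt{R_1+2}\big),$$
and so $r_0\asymp\chi^4$. By periodicity, $M$ is uniformly continuous in $\ln c$. Applying (24) and then (23) to the outgoing half, we find that the ray crosses the circle $r=R_2$ with
$$(\theta,w)=\chi\,\big[F(\ln|\chi|)+o(1)\big],\qquad F(\xi)=T_{R_2}\big[c_*M(e^{\xi}c_*)\big]. \tag{25}$$

*The ray is sent back along the axis according to the law (25), in which $F$ is a continuous closed curve of period $\pi/\sqrt7$ that avoids the origin and winds around it.* The period does not depend on $b$, $R_1$ or $R_2$.

As $\chi\to0^+$, the point $(\theta,w)$ therefore crosses each of the half-lines $\theta=0$, $\pm w>0$ at a sequence of angles $\chi_k\asymp q^k$. Each crossing is a path from $R_1$ to the point $R_2$ of the axis. We must discard the paths that stop on the circle $n=0$. These have $\beta=0$ or $\pi$, hence $M=1$, so along them $Y(R_2)/\chi$ tends to the fixed non-zero vector $T_{R_2}c_*$. For small $\chi$ they can account for only one of the two half-lines, and the other gives infinitely many true geodesics.

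No other pair of points has this property. Let $P\ne Q$ be points with $n>0$, and let $P$ lie off the axis, so that all paths through $P$ exist for all times. Consider the pairs (initial direction at $P$, time $t>0$) for which the path is at $Q$. By (4) they form a compact set. Since $\dot z\ne0$ at $Q$, one component of the equation $z=Q$ fixes $t$ locally as an analytic function of the direction. The other component then has an isolated zero or vanishes identically.

If the set were infinite, it would thus contain a closed curve covering all directions at $P$. The direction of arrival at $Q$ is locally injective on this curve, because it determines the path and $\dot z\neq0$ at $P$. All directions of arrival would therefore occur as well. By (4), leaving $P$ radially outwards requires $|Q|>|P|$, while reaching $Q$ radially inwards requires $|Q|<|P|$. This is a contradiction.

*Two distinct points are thus joined by infinitely many geodesics if and only if both lie on the axis. In that case there is a sequence of such geodesics with emission angles $\chi_k\asymp e^{-\pi k/\sqrt7}$ and distances of closest approach $r_0\asymp b\,e^{-4\pi k/\sqrt7}$.*

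In conclusion, the first-order geodesics of [2] are the beginning of a series that converges for $r_0>1.07\,b$ and can be summed to every complete geodesic of (1). The full solution shows two effects absent at first order: a deflection that never vanishes, and a geometric sequence of images of a source on the axis. We have not determined the exact domain of convergence, nor the curve $F$ in closed form. These results concern the metric (1), and with it the classical electron in the deformation potential. In a real crystal the core will cut off the sequence of images quickly, since $r_0$ shrinks by a factor $e^{4\pi/\sqrt7}\approx116$ per period.
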